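\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{center}
\LARGE\textbf{Confined Willmore energy in convex domains:\\ scaling laws and the role of the genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
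We determine, up to a universal factor, the least Willmore energy of a closed surface of area $a$ confined in a convex set $\Om\subset\R^3$, for every $a$ and every $\Om$. If $h\le\ell$ are the two smallest dimensions of $\Om$, it is comparable to $1+\sqrt a/h+a\,\ell^{-4/3}h^{-2/3}$. Under a bound on the genus the last term becomes $a/(\ell h)$, so handles reduce the cost of confinement by a power of the aspect ratio. The lower bound contains the inequality $\mathrm{Area}\le C\,\mathrm{width}^2\,\WW^2$, valid for closed surfaces of any topology. For a flat circular container we also find the exact asymptotics of the least energy per unit area. They are given by the first Dirichlet eigenvalue of the $\frac43$-Laplacian.
\end{abstract}

\noindent\textbf{MSC Codes:} 53A05, 49Q10, 49Q15, 35P30.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a surface we mean a smooth closed surface $\Si$ immersed in $\R^3$, possibly disconnected. We write $|\Si|$ for its area, $A$ for its second fundamental form and $H=\frac12\operatorname{tr}A$. Its Willmore energy is
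\[
\WW(\Si):=\int_\Si|H|^2 .
\]
A membrane of large area has to bend in order to fit into a bounded open set $\Om$. The amount of bending is measured by
\[
w_\Om(a):=\inf\{\WW(\Si):\Si\subset\bar\Om,\ |\Si|=a\},\qquad
\La_\Om:=\inf\Big\{\frac{\WW(\Si)}{|\Si|}:\Si\subset\bar\Om\Big\}.
\]
We write $w^g_\Om(a)$ for the first infimum restricted to connected orientable surfaces of genus at most $g$.

The problem with prescribed area was introduced by M\"uller and R\"oger \cite{MuRo}. In the unit ball they proved that $\WW(\Si)\ge|\Si|$, and that embedded spheres come arbitrarily close to equality when the area is a multiple of $4\pi$. Wojtowytsch \cite{Wo} considered higher genus. In the ball, then, the topology plays no role at leading order.

General containers were studied by Pozzetta \cite{Po}. He showed that $\La_\Om$ is the largest weight $\La$ for which $\WW(\Si)-\La|\Si|$ is bounded below, and he pointed out the analogy with the Cheeger problem. For convex $\Om$ his estimates place $\La_\Om$ between the inverse squares of the circumradius and of the inradius. These bounds can be arbitrarily far apart. To our knowledge the order of magnitude of $\La_\Om$, and a fortiori that of $w_\Om$, has not been determined.

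Let $\Om$ be bounded, open and convex, and let $a_1\ge a_2\ge a_3$ be the semiaxes of its John ellipsoid. We put
\[
\ell:=a_2,\qquad h:=a_3 .
\]
The notation $f\asymp f'$ means that $f/f'$ lies between two positive universal constants. In $\asymp_g$ the constants may depend on $g$.

\begin{thmA}
For every bounded convex open set $\Om\subset\R^3$ and every $a>0$ the following hold.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Without topological restrictions,
\[
w_\Om(a)\asymp 1+\frac{\sqrt a}{h}+\frac{a}{\ell^{4/3}h^{2/3}},
\qquad\text{and hence}\qquad \La_\Om\asymp\frac1{\ell^{4/3}h^{2/3}} .
\]
The upper bounds are realized by connected embedded surfaces.
\item For every $g\ge0$,
\[
w^g_\Om(a)\asymp_g 1+\frac{\sqrt a}{h}+\frac{a}{\ell h}.
\]
\item There is a universal $c>0$ such that every $\Si\subset\bar\Om$ with $\WW(\Si)\le c|\Si|/(\ell h)$ satisfies $-\chi(\Si)\ge c|\Si|/(\ell h)$.
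\end{enumerate}
\end{thmA}

\noindent The term $\sqrt a/h$ comes from an inequality that does not involve a container (Theorem \ref{thm:width}): every surface satisfies
\begin{equation}\label{eq:width}
|\Si|\le C\,\mathrm{width}(\Si)^2\,\WW(\Si)^2 ,
\end{equation}
where the width is the thickness of the thinnest slab containing $\Si$. This complements Simon's inequality $|\Si|\le\mathrm{diam}(\Si)^2\,\WW(\Si)$ \cite{Si}. The exponent of $\WW$ in \eqref{eq:width} is optimal by Theorem A.

Consider now a flat container $D\times(-h,h)$ with $D\subset\R^2$ convex. The Cheeger constant of $D$ is comparable to $1/\ell$, so item (ii) agrees with the Cheeger analogy. When the genus is free, a different quantity takes over:
\[
\lambda_{4/3}(D):=\inf\Big\{\frac{\int_D|\nabla f|^{4/3}}{\int_D|f|^{4/3}}:f\in C^\infty_c(D),\ f\neq0\Big\}.
\]

\begin{thmB}
If $D\subset\R^2$ is bounded, open and convex, then
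\[
\liminf_{h\to0}\ (3h^2)^{1/3}\,\La_{D\times(-h,h)}\ \ge\ \lambda_{4/3}(D).
\]
If $D$ is a disc, the limit exists and equals $\lambda_{4/3}(D)$.
\end{thmB}

\noindent We do not prove equality for sections other than the disc, and the constants in Theorem A are not sharp.

In Section 1 we prove the lower bounds that are linear in the area, partly by testing the first variation with ambient vector fields as in \cite{Si,MuRo}. In Section 2 we prove \eqref{eq:width}. There the key fact is that the number of sheets above a point is an integer. We exploit it by combining the singular integral argument behind Allard's constancy lemma \cite{Al} with a coarea estimate of Modica--Mortola type. Section 3 contains the constructions and the proof of Theorem A. We first build singular surfaces whose sheets meet along circles. We then smooth them by bending Karcher's saddle towers \cite{Ka} around these circles, as Kapouleas \cite{Kap} does with Scherk's surface. Theorem B is proved in Section 4. The quoted results are stated in the Appendix.

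\section{Basic Properties}

Points of $\R^3$ are written $(x,y)$ with $x=(x_1,x_2)\in\R^2$. A local unit normal of $\Si$ is written $\nu=(\nu',\nu_3)$, and
\[
\tau:=|\nu'|=|\nabla^\Si y|
\]
is the tilt of $\Si$. Unless stated otherwise, $c$ and $C$ denote positive universal constants. We use Willmore's inequality $\WW\ge4\pi$, the Gauss--Bonnet formula $\int_\Si|A|^2=4\WW(\Si)-4\pi\chi(\Si)$, and the first variation formula
\begin{equation}\label{eq:fv}
\int_\Si\big(\dv X-\nu\cdot DX\nu\big)=-2\int_\Si H\cdot X .
\end{equation}

\begin{lemma}\label{lem:field}
Let $X$ be a $C^1$ vector field defined near $\Si$. If $\dv X-\nu\cdot DX\nu-(X\cdot\nu)^2\ge\La$ on $\Si$, then $\WW(\Si)\ge\La|\Si|$.
\end{lemma}
\begin{proof}
Since $H$ is normal, $|H|^2\ge-2H\cdot X-(X\cdot\nu)^2$. Integrate and use \eqref{eq:fv}.
\end{proof}

\begin{prop}\label{prop:linear}
Let $0<h\le\ell$ and $\Si\subset\R\times[-\ell,\ell]\times[-h,h]$. Then
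\begin{align}
|\Si|&\le16\,\ell^{4/3}h^{2/3}\,\WW(\Si),\label{eq:free}\\
|\Si|&\le112\,\ell h\,\big(\WW(\Si)-\pi\chi(\Si)\big).\label{eq:genus}
\end{align}
\end{prop}
\begin{proof}
Let $\alpha=\frac18\ell^{-4/3}h^{-2/3}$ and $\beta=\alpha+2\alpha^2\ell^2$. Since $h\le\ell$, we have $\beta\le\frac5{32}\ell^{-2/3}h^{-4/3}$. The field $X=(0,\alpha x_2,\beta y)$ satisfies
\[
\dv X-\nu\cdot DX\nu=\alpha(1-\nu_2^2)+\beta(1-\nu_3^2)\ge\alpha+(\beta-\alpha)\nu_2^2,
\qquad (X\cdot\nu)^2\le2\alpha^2\ell^2\nu_2^2+2\beta^2h^2 .
\]
The difference is at least $\alpha-2\beta^2h^2\ge\alpha/2$, and Lemma \ref{lem:field} gives \eqref{eq:free}.

For \eqref{eq:genus} we may assume that $\Si$ is oriented, by passing to a double cover. On $\Si$ we have $|\nabla^2y|\le|A|$ and $|\Delta y|\le\sqrt2|A|$. Hence
\[
\int_\Si\tau^4=-\int_\Si y\,\dv_\Si(\tau^2\nabla y)\le4h\int_\Si\tau^2|A|,
\]
so that $\|\tau^2\|_{L^2}\le4h\|A\|_{L^2}$. Now apply Stokes' theorem to the form $\frac12x_2(3\nu_3-\nu_3^3)\,dx_1$. Since $dx_1\wedge dx_2$ is $\nu_3$ times the area form, we obtain
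\[
\int_\Si(1-\tau^2)\le\int_\Si\frac{3\nu_3^2-\nu_3^4}{2}\le\frac32\,\ell\int_\Si\tau^2|A|\le6\ell h\int_\Si|A|^2 .
\]
As $1-\tau^2\ge\frac12-\frac12\tau^4$, it follows that $|\Si|\le(12\ell h+16h^2)\int_\Si|A|^2\le28\,\ell h\int_\Si|A|^2$. We conclude by Gauss--Bonnet.
\end{proof}

\section{Area and width}

\begin{thm}\label{thm:width}
Every surface $\Si\subset\R^2\times[-h,h]$ satisfies $|\Si|\le Ch^2\,\WW(\Si)^2$.
\end{thm}

\noindent The idea is to look at a region covered by about $N$ sheets at the horizontal scale $h\sqrt N$. At this scale the average number of sheets is close to an integer, unless a definite amount of energy is nearby. Each unit drop in the number of sheets therefore has a cost per unit length, and the isoperimetric inequality turns this into a bound on the area.

By scaling we assume $h=1$. Let $\mu,\sigma,\omega$ be the measures on $\R^2$ obtained by pushing forward, under $(x,y)\mapsto x$, the area measure of $\Si$ multiplied by $1$, $\tau^2$, $|H|^2$ respectively. Let $\theta(x)$ be the number of points of $\Si$ above $x$, counted with multiplicity. It is an integer for almost every $x$. By the area formula, $\theta\,dx$ is the push-forward of $|\nu_3|$ times the area measure, so
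\[
0\le\mu-\theta\,dx\le\sigma .
\]
Applying \eqref{eq:fv} to the fields $(\varphi(x),0)$ gives
\begin{equation}\label{eq:const}
\nabla\theta=\dv S+F\qquad\text{in the sense of distributions},
\end{equation}
where $S$ and $F$ are the push-forwards of $\nu'\otimes\nu'-(1-|\nu_3|)I$ and of $2(H\cdot\nu)\nu'$. In particular $|S|\le C\sigma$.

Let $\rho$ be the probability density on $\R^2$ proportional to $\exp(-\sqrt{1+|x|^2})$, and let $\rho_s=s^{-2}\rho(\cdot/s)$. Then $|\nabla\rho_s|\le\rho_s/s$. Thus every nonnegative measure $\eta$ satisfies
\begin{equation}\label{eq:harnack}
(\rho_s*\eta)(z)\le e^{|x-z|/s}(\rho_s*\eta)(x)\qquad\text{for all }x,z\in\R^2.
\end{equation}
For $s>0$ we define the smooth functions
\[
m:=\rho_s*\mu,\qquad T:=\rho_s*\sigma,\qquad E:=s^2\rho_s*\omega,
\]
and we put $\Delta:=T+\sqrt{TE}$.

\begin{lemma}\label{lem:local}
At every $x\in\R^2$ and for every $\lambda>0$ we have
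\begin{gather}
\Delta\le C\Big(\frac m{s^2}+\Big(\frac m{s^2}\Big)^{1/4}E^{3/4}\Big),\label{eq:a}\\
s|\nabla m|\le C\Delta,\label{eq:b}\\
\big|\{z\in B_s(x):|\theta(z)-m(x)|>\lambda\}\big|\le Cs^2\Delta(x)/\lambda,\label{eq:c}\\
\dist(m,\Z)\le C\Delta.\label{eq:d}
\end{gather}
\end{lemma}
\begin{proof}
Apply \eqref{eq:fv} to the vertical field $X(z,y)=y\rho_s(x-z)e_3$. Its tangential divergence is at least $\rho_s\tau^2-\rho_s\tau/s$. By Cauchy--Schwarz,
\[
T\le\frac{\sqrt{mT}}s+\frac{2\sqrt{mE}}s,\qquad\text{hence}\qquad T\le\frac m{s^2}+\frac{4\sqrt{mE}}s .
\]
Young's inequality now gives \eqref{eq:a}.

By Cauchy--Schwarz again, $s\,\rho_s*|F|\le2\sqrt{TE}$. Also $\rho_s*|S|\le CT$. Convolving \eqref{eq:const} with $\rho_s$ and using $0\le\mu-\theta\,dx\le\sigma$, we get \eqref{eq:b}.

For \eqref{eq:c} we translate and rescale $\R^2$ so that $x=0$ and $s=1$. Then $\int\rho\,d(|S|+|F|)\le C\Delta(0)$. By \eqref{eq:b} and \eqref{eq:harnack}, $|\rho*\theta-m(0)|\le C\Delta(0)$ on $B_1$. So it suffices to bound $\theta-\rho*\theta$ in weak $L^1(B_1)$ by $C\int\rho\,d(|S|+|F|)$. For this purpose we may mollify \eqref{eq:const} and assume that $\theta,S,F$ are smooth. Let
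\[
K(z):=\frac z{2\pi|z|^2}\int_{|\xi|>|z|}\rho(\xi)\,d\xi .
\]
Then $\dv K=\delta_0-\rho$, and therefore
\[
\theta-\rho*\theta=\sum_{i,j}\partial_j(K_i*S_{ij})+\sum_iK_i*F_i .
\]
We split $S$ and $F$ into their parts outside and inside $B_3$. Since $|K|+|\nabla K|\le C\rho$ outside $B_1$, the outer parts satisfy the required bound in $L^\infty(B_1)$. Since $K\in L^1$, the inner part of $F$ satisfies it in $L^1$. Finally $K-z/(2\pi|z|^2)$ is Lipschitz, so the inner part of $S$ satisfies it in weak $L^1(B_1)$ by Lemma \ref{lem:cz}. This proves \eqref{eq:c}.

If $\lambda$ exceeds a large multiple of $\Delta(x)$, the set in \eqref{eq:c} does not have full measure in $B_s(x)$. As $\theta$ is integer valued, \eqref{eq:d} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
We use two universal constants. The first, $\delta\in(0,\frac19]$, is chosen in Step 1 independently of the second. The second, $L\ge1$, is chosen in Step 2. For $j\ge0$ put
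\[
N_j:=\delta\,4^j,\qquad s_j:=L\,2^j .
\]
Let $m_j,E_j,\Delta_j$ be the above functions at scale $s_j$, and let $q_j:=m_j/N_j$. Since $m_j/s_j^2\le q_j/L^2$, estimate \eqref{eq:a} gives
\begin{equation}\label{eq:Dj}
\Delta_j\le CL^{-1/2}\big(q_j+q_j^{1/4}E_j^{3/4}\big),
\end{equation}
with $C$ independent of $\delta$ and $L$.

\medskip\noindent\emph{Step 1: reduction to superlevel sets.} We claim that
\begin{equation}\label{eq:step1}
|\Si|\le CL^2\,\WW(\Si)+C\sum_{j\ge0}N_j\,|\{q_j>1\}| .
\end{equation}
Let $Z_*$ be the set of points of the projection of $\Si$ where $q_0\le4$. For $z\in Z_*$ we have $\mu(B_L(z))\le CL^2m_0(z)\le C\delta L^2$. We fix $\delta$ so small that Lemma \ref{lem:mono} forces $\omega(B_L(z))\ge c$. The discs of radius $L$ centred at a maximal $L$-separated subset of $Z_*$ cover $Z_*$ and have bounded overlap. There are at most $C\WW(\Si)$ of them, so $\mu(Z_*)\le CL^2\WW(\Si)$.

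Next, $q_j\to0$ as $j\to\infty$, and $q_j\le16q_{j+1}$ because $\rho_s\le4\rho_{2s}$. Hence every point with $q_0>4$ lies in some $Z_j:=\{4<q_j\le64\}$. If $z\in Z_j$, then $B_{s_j}(z)\subset U_j:=\{1<q_j\le64e\}$ by \eqref{eq:harnack}. Thus
\[
c\,\mu(Z_j)\le\int_{Z_j}\int_{U_j}\rho_{s_j}(x-z)\,dx\,d\mu(z)\le\int_{U_j}m_j\le CN_j|\{q_j>1\}| ,
\]
and \eqref{eq:step1} follows.

\medskip\noindent\emph{Step 2: the cost of one scale.} Let
\[
I_j:=\{t\in[N_j/2,N_j]:\dist(t,\Z)\ge\delta/4\},\qquad G_j:=\{x:m_j(x)\in I_j\}.
\]
If $N_j\le\frac12$, then $I_j=[N_j/2,N_j]$. Otherwise the part removed from this interval has measure at most $\frac\delta2(\frac{N_j}2+2)\le\frac{N_j}4$. In both cases $|I_j|\ge N_j/4$.

At a point of $G_j$ where $E_j\le1$, estimates \eqref{eq:d} and \eqref{eq:Dj} would give $\delta/4\le CL^{-1/2}$. We fix $L$ so large that this is false. By \eqref{eq:b} and \eqref{eq:Dj} we then have
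\begin{equation}\label{eq:onG}
\tfrac12\le q_j\le1,\qquad E_j\ge1,\qquad s_j|\nabla m_j|\le CE_j^{3/4}\qquad\text{on }G_j .
\end{equation}
For $t\in I_j$ the set $\{m_j>t\}$ is bounded and contains $\{q_j>1\}$. The isoperimetric inequality and the coarea formula give
\[
cN_j|\{q_j>1\}|^{1/2}\le\int_{G_j}|\nabla m_j|\le\frac C{s_j}\int_{G_j}E_j^{3/4}=Cs_j\int\psi_j\,d\omega ,
\]
where
\[
\psi_j(z):=\int_{G_j}\rho_{s_j}(x-z)\,E_j(x)^{-1/4}\,dx .
\]
Since $s_j^2/N_j=L^2/\delta$ is a universal constant, this reads
\begin{equation}\label{eq:step2}
N_j|\{q_j>1\}|\le C\Big(\int\psi_j\,d\omega\Big)^2 .
\end{equation}

\medskip\noindent\emph{Step 3: summing over the scales.} We claim that $\sum_j\psi_j\le C$ on $\R^2$. Fix $z$ and put
\[
R_j:=\max\{q_j(z),\,q_j(z)^{-1},\,E_j(z)\}\ge1 .
\]
For $x\in G_j$, \eqref{eq:harnack} and \eqref{eq:onG} give $R_j\le2e^{|x-z|/s_j}E_j(x)$. Since $\int\rho\,e^{|x|/4}<\infty$, it follows that $\psi_j(z)\le CR_j^{-1/4}$. The claim therefore follows from
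\begin{equation}\label{eq:count}
\#\{j:R_j\le R\}\le C\log(2R)\qquad\text{for all }R\ge1 .
\end{equation}

Let $C_1$ be a large universal constant. At most $C\log(2R)$ indices satisfy $N_i<C_1R^2$. Suppose that $i<j$, that $R_i,R_j\le R$, and that $N_i\ge C_1R^2$. Then $\Delta_j(z)\le CR$ by \eqref{eq:Dj}, and $m_j(z)\ge N_j/R$. By \eqref{eq:c}, the subset of $B_{s_j}(z)$ where $\theta<m_j(z)/2$ has measure at most
\[
C\,\frac{s_j^2R^2}{N_j}=C\,\frac{s_i^2R^2}{N_i}\le s_i^2 ,
\]
if $C_1$ is large enough. So $\theta\ge m_j(z)/2$ on more than half of $B_{s_i}(z)$, and $m_i(z)\ge c\,m_j(z)$. This means $q_i(z)\ge c\,4^{j-i}q_j(z)$, hence $4^{j-i}\le CR^2$. This proves \eqref{eq:count} and the claim.

\medskip
By \eqref{eq:step1}, \eqref{eq:step2} and Step 3,
\[
|\Si|\le C\WW(\Si)+C\Big(\int\sum_j\psi_j\,d\omega\Big)^2\le C\WW(\Si)+C\WW(\Si)^2 .
\]
Since $\WW(\Si)\ge4\pi$, the theorem is proved.
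\end{proof}

\section{Constructions}

We describe sets of revolution by their profiles in the half-plane $\{(r,y):r\ge0\}$, where $r=|x|$.

\begin{defn}
A \emph{net} $\Ga$ is a finite connected graph whose edges are regular $C^{1,1}$ arcs in the half-plane, each with a positive integer multiplicity, subject to the following conditions.
\begin{enumerate}[label=(\alph*)]
\item An edge meets the axis $\{r=0\}$ only at an endpoint, and near such an endpoint it is a horizontal segment.
\item The other endpoints are called \emph{vertices}, and there is at least one. Exactly three edges leave each vertex. Their unit tangents $v_i$ are pairwise non-parallel, and their multiplicities $n_i$ satisfy $n_1v_1+n_2v_2+n_3v_3=0$.
\end{enumerate}
The net is \emph{embedded} if its edges are simple and meet only at common vertices. We denote by $\WW(\Ga)$ and $|\Ga|$ the total energy and the total area of the surfaces of revolution generated by the edges, counted with multiplicity.
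\end{defn}

\noindent Integrals over $\Ga$ always include the multiplicity. If $\kappa$ is the curvature of the edges and $\nu_r$ is the radial component of their normal, then
\begin{equation}\label{eq:rev}
\WW(\Ga)\le\frac\pi2\int_\Ga\Big(|\kappa|+\frac{|\nu_r|}r\Big)^2r\,ds .
\end{equation}
The balancing condition in (b) allows us to remove the singular circles at no cost, at the price of many handles.

\begin{prop}\label{prop:smooth}
Let $\Ga$ be a net, $p\ge1$ an integer and $\ep>0$. The $\ep$-neighbourhood of the set generated by $\Ga$ contains a connected surface $\Si$ with
\[
\big|\WW(\Si)-2p\,\WW(\Ga)\big|+\big||\Si|-2p|\Ga|\big|<\ep .
\]
If $\Ga$ is embedded, then $\Si$ can be taken embedded.
\end{prop}
\begin{proof}
We first approximate the edges in $W^{2,2}$, and hence in $C^1$, by smooth arcs that are straight near their ends and have the same endpoints and tangents there. So we may assume that $\Ga$ has this form. We multiply all multiplicities by $2p$. Let $\varrho$ be so small that the edges are straight within distance $4\varrho$ of their vertices. In this proof constants may depend on $\Ga$ and $p$, but not on $\varrho$ or on the large integer $M$ below.

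Let $P=(r_P,y_P)$ be a vertex. Theorem \ref{thm:tower} provides a minimal surface $\mathcal T\subset\R^2\times\R$ with one end for each of the sheets leaving $P$. Let $\mathcal T_M$ be its dilation with period $2\pi r_P/M$, regarded as a surface in $\R^2\times(\R/2\pi r_P\Z)$, with coordinates $(\xi,z)$. Its ends are graphs over half-cylinders at distance $O(1/M)$ from those spanned by the $v_i$. Two parallel half-cylinders are at distance at least $c/M$ from each other.

We cut off the graph functions in the region $\varrho\le|\xi|\le2\varrho$, so that the ends are flat for $|\xi|\ge2\varrho$. For fixed $\varrho$ this change is exponentially small in $M$, with all derivatives. The surface therefore remains embedded, and its mean curvature tends to zero uniformly. Moreover, scaling and exponential decay give
\begin{equation}\label{eq:tower}
\int_{\mathcal T_M}|\xi|^2|A|^2\le\frac CM+o(1),\qquad
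|\mathcal T_M\cap\{|\xi|\le3\varrho\}|\le C\varrho+o(1)\qquad\text{as }M\to\infty .
\end{equation}

We transplant $\mathcal T_M\cap\{|\xi|\le3\varrho\}$ to $\R^3$ by the map
\[
(\xi,z)\longmapsto\big((r_P+\xi_1)e^{iz/r_P},\ y_P+\xi_2\big).
\]
The Euclidean metric pulls back to $d\xi^2+(1+\xi_1/r_P)^2dz^2$. This differs from the flat metric by $O(|\xi|)$ and has bounded Christoffel symbols. So the transplanted piece has $|H|\le C(1+|\xi||A|)$ for large $M$. By \eqref{eq:tower}, its energy and its area are at most $C\varrho+o(1)$. Near its boundary it is a union of surfaces of revolution, generated by distinct segments parallel to the edges at $P$.

Now consider an edge of multiplicity $n$, with a chosen unit normal. Near each of its vertices we have $n$ parallel segments with distinct offsets of size $O(1/M)$. We list the offsets in increasing order at both ends, and we interpolate between corresponding ones with one fixed cutoff function. If the edge ends on the axis, we keep the offsets constant. This gives $n$ strictly ordered normal graphs, which converge smoothly to the edge as $M\to\infty$.

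We rotate these curves and attach them to the transplanted pieces. The result is a smooth closed surface. It is connected because $\Ga$ and the towers are connected. If $\Ga$ is embedded, it is embedded for small $\varrho$ and large $M$. The errors in energy and area are at most $C\varrho+o(1)$. It remains to choose first $\varrho$ and then $M$.
\end{proof}

In the following nets the sheets lie along the two horizontal faces of the container and end one at a time. The tension of a sheet that ends is taken up by $k$ almost vertical walls, each of which has to bend only by an angle of order $1/k$.

\begin{example}[Ladders]\label{ex:ladder}
Fix $h>0$, an integer $N\ge2$, radii $r_0>r_1>\dots>r_N>0$, and integers $k_n$ with
\[
2\le k_n\le2\sqrt n\qquad(1\le n<N).
\]
Put $d_n=r_{n-1}-r_n$ and $\alpha_0=\alpha_N=0$. For $1\le n<N$ define $\alpha_n,\gamma_n\in(0,\frac\pi2)$ by
\begin{equation}\label{eq:angles}
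\sin^2\alpha_n=\frac{k_n^2-1}{4n(n+1)},\qquad \sin\gamma_n=\frac{\cos\alpha_n}{k_n}.
\end{equation}
The \emph{ladder} with these data is symmetric under $y\mapsto-y$. Its vertices are $(r_n,\pm h)$ for $1\le n<N$, and it consists of the following curves.
\begin{itemize}
\item For $1\le n\le N$, an \emph{arch} of multiplicity $n$ and its mirror image. The arch is the graph over $[r_n,r_{n-1}]$ of
\[
g_n=h+d_n\,t(1-t)\big((1-t)\tan\alpha_n+t\tan\alpha_{n-1}\big),\qquad t=\frac{r-r_n}{d_n}.
\]
\item For $1\le n<N$, a \emph{rung} of multiplicity $k_n$. It is the circular arc from $(r_n,h)$ to $(r_n,-h)$ that bulges outwards and makes the angle $\gamma_n$ with the vertical at its ends.
\item Two horizontal segments of multiplicity $N$, continuing the arches with $n=N$ to the axis.
\item An outer semicircle of radius $h$ and multiplicity $1$, joining the two arches with $n=1$.
\end{itemize}
At $(r_n,h)$ the weighted sum of the tangents is
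\[
n(\cos\alpha_n,\sin\alpha_n)+(n+1)(-\cos\alpha_n,\sin\alpha_n)+k_n(\sin\gamma_n,-\cos\gamma_n).
\]
It vanishes by \eqref{eq:angles}, because $k_n^2\cos^2\gamma_n=k_n^2-1+\sin^2\alpha_n=(2n+1)^2\sin^2\alpha_n$. So a ladder is a net.

Since $k_n^2\le4n$, we have
\begin{equation}\label{eq:tan}
\tan^2\alpha_n=\frac{k_n^2-1}{(2n+1)^2-k_n^2}\le\frac{k_n^2}{4n^2}\le\frac1n,
\qquad \gamma_n\le\tan\gamma_n\le\frac1{k_n-1}.
\end{equation}
Put $b_n=\max\{\tan\alpha_n,\tan\alpha_{n-1}\}$. Then $h\le g_n\le h+d_nb_n/4$ and $|g_n'|\le b_n$. A direct computation gives
\[
\int(g_n'')^2\,dr=\frac4{d_n}\big(\tan^2\alpha_n-\tan\alpha_n\tan\alpha_{n-1}+\tan^2\alpha_{n-1}\big).
\]
The $n$-th rung has curvature $\sin\gamma_n/h$ and turns by the angle $2\gamma_n$. Including multiplicities, we obtain
\begin{equation}\label{eq:cost}
\int_{n\text{-th arch}}\kappa^2\,ds\le\frac{4n\,b_n^2}{d_n},\qquad
\int_{n\text{-th rung}}\kappa^2\,ds\le\frac2{(k_n-1)h}.
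\end{equation}
\end{example}

\begin{lemma}\label{lem:upper}
Let $R\ge1$, and let $p\ge1$ and $2\le N\le2R^{2/3}$ be integers. The cylinder $\{|x|<6R,\ |y|<3\}$ contains
\begin{enumerate}[label={\normalfont(\roman*)}]
\item a connected embedded surface with $|\Si|\ge pNR^2$ and $\WW(\Si)\le Cp\sqrt N R$;
\item an embedded sphere with $|\Si|\ge pR^2$ and $\WW(\Si)\le CpR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take the ladder $\Ga$ with $h=1$, $r_N=R$, $d_n=\sqrt n$ and $k_n=\lfloor\sqrt n\rfloor+1$. Then $r_0\le R+N^{3/2}\le4R$, and $b_n^2\le2/n$ by \eqref{eq:tan}. Hence $\Ga\subset\{r\le5R,\ |y|\le2\}$. The $n$-th rung bulges by $\tan(\gamma_n/2)<1\le d_n$ and lies in $\{|y|<1\}$ except for its ends. So $\Ga$ is embedded.

By \eqref{eq:cost} and the bound $|g_n'|\le b_n$,
\[
\int_\Ga\kappa^2\,ds\le C\sum_{n\le N}n^{-1/2}\le C\sqrt N,\qquad
\int_\Ga\nu_r^2\,ds\le C\sum_{n\le N}n^{1/2}\le CR .
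\]
Both integrands vanish unless $R\le r\le5R$. Thus \eqref{eq:rev} gives $\WW(\Ga)\le C\sqrt NR$. Also $|\Ga|\ge2\pi NR^2$. Now apply Proposition \ref{prop:smooth}.

(ii) For $1\le i\le p$ let $S_i$ be the set of points at distance $1+i/p$ from the disc $\{|x|\le R,\ y=0\}$. These are nested $C^{1,1}$ spheres, each with area at least $2\pi R^2$ and energy at most $CR$.

Fix a smooth embedded neck of revolution that lies between two horizontal planes at distance $1$ and coincides with them for $|x|\ge\frac12$. We join $S_i$ to $S_{i+1}$ by a copy of it, scaled by $1/p$ and centred on the axis. We place it on the upper side if $i$ is odd and on the lower side if $i$ is even. Each neck adds the same constant to the energy. Smoothing the result gives the required sphere.
\end{proof}

\begin{proof}[Proof of Theorem A]
By John's theorem, after a rigid motion,
\[
\{|x|<\ell/2,\ |y|<h/2\}\subset\Om\subset\R\times[-3\ell,3\ell]\times[-3h,3h].
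\]
The lower bound in (i) follows from $\WW\ge4\pi$, Theorem \ref{thm:width} and \eqref{eq:free}. For (ii) we use \eqref{eq:genus} in place of \eqref{eq:free}, together with $-\pi\chi\le2\pi g\le g\WW/2$. Item (iii) is immediate from \eqref{eq:genus}.

For the upper bounds we normalize $h=1$. If $R\le\ell$, the surfaces of Lemma \ref{lem:upper} lie in $\Om$ after any dilation by a factor at most $1/12$. Since $\WW$ is scale invariant, it suffices to find among them a surface with the required energy and with area at least $a':=144a$.

For (i), suppose first that $a'\le2\ell^2$. We take $p=1$, $N=2$ and $R=\max\{1,\sqrt{a'/2}\}$, and the energy is at most $C(1+\sqrt a)$. If $a'>2\ell^2$, we take
\[
R=\ell,\qquad N=\min\big\{\lceil a'/\ell^2\rceil,\lfloor2\ell^{2/3}\rfloor\big\},\qquad p=\lceil a'/(N\ell^2)\rceil .
\]
If $p=1$, the energy is at most $C\sqrt N\ell\le C\sqrt a$. If $p>1$, then $N=\lfloor2\ell^{2/3}\rfloor$ and the energy is at most $Ca/(\sqrt N\ell)\le Ca\,\ell^{-4/3}$. The estimate for $\La_\Om=\inf_aw_\Om(a)/a$ follows.

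For (ii) we take the sphere with $R=\min\{\ell,\max\{1,\sqrt{a'}\}\}$ and $p=\lceil a'/R^2\rceil$. Its energy is at most $C(R+a'/R)\le C(1+\sqrt a+a/\ell)$.
\end{proof}

\begin{remark}
Theorem A has two consequences for the functional $\WW_\La(\Si)=\WW(\Si)-\La|\Si|$ of \cite{Po}. First, $|\Om|\ge\ell^2h$, so convex containers satisfy the Faber--Krahn type inequality $\La_\Om\ge c|\Om|^{-2/3}$. Second, if $\ell/h$ is large, the range
\[
C\ell^{-4/3}h^{-2/3}<\La<c\,(\ell h)^{-1}
\]
is not empty. For these weights $\inf\WW_\La=-\infty$. By \eqref{eq:genus}, however, on surfaces of any fixed Euler characteristic $\WW_\La$ is bounded below and its sublevel sets have bounded area.
\end{remark}

\section{Flat containers}

\begin{proof}[Proof of Theorem B]
\emph{Lower bound.} We may assume $0\in D$. Fix $\ep>0$ and let $D'=(1+\ep)D$. Then
\[
\lambda':=\lambda_{4/3}(D')=(1+\ep)^{-4/3}\lambda_{4/3}(D).
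\]
Let $f$ be the eigenfunction on $D'$ given by Lemma \ref{lem:plap}. The continuous field
\[
Y_0:=-3^{-1/3}f^{-1/3}|\nabla f|^{-2/3}\nabla f
\]
satisfies $\dv Y_0=3^{-1/3}\lambda'+|Y_0|^4$ in the sense of distributions. Mollifying and using Jensen's inequality, we get a field $Y$, smooth near $\bar D$, with
\begin{equation}\label{eq:riccati}
\dv Y-|Y|^4\ge3^{-1/3}\lambda' .
\end{equation}

On $\bar D\times[-h,h]$ define $X=(U,Z)\in\R^2\times\R$ by
\[
Q:=h^{-4/3}(|Y|^2+\ep),\qquad U:=h^{-2/3}e^{-Qy^2}Y,\qquad Z:=Qy .
\]
For every unit vector $\nu$, with $\tau=|\nu'|$, we have
\begin{align*}
\dv X-\nu\cdot DX\nu&=\dv_xU-\nu'\cdot D_xU\nu'-\nu_3\,\nu'\cdot(\partial_yU+\nabla_xZ)+Q\tau^2,\\
(X\cdot\nu)^2&\le|U|^2\tau^2+2\nu_3Z\,U\cdot\nu'+Z^2 .
\end{align*}
Since $\partial_yU=-2ZU$, the difference of the left-hand sides is at least
\begin{equation}\label{eq:diff}
\dv_xU-Z^2+\big(Q-|U|^2-|D_xU|\big)\tau^2-|\nabla_xZ|\,\tau .
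\end{equation}

Let $h\to0$ with $\ep$ fixed. Both $Qy^2$ and $y^2\nabla Q$ are $O(h^{2/3})$. Hence $|D_xU|=O(h^{-2/3})$, and the coefficient of $\tau^2$ is eventually at least $\frac\ep2h^{-4/3}$. As $|\nabla_xZ|=O(h^{-1/3})$, the last two terms of \eqref{eq:diff} add up to at least $-O(h^{2/3})$. The first two are at least
\[
h^{-2/3}\big(\dv Y-(|Y|^2+\ep)^2-o(1)\big).
\]
By Lemma \ref{lem:field} and \eqref{eq:riccati},
\[
\liminf_{h\to0}h^{2/3}\La_{D\times(-h,h)}\ge3^{-1/3}\lambda'-2\ep\max_{\bar D}|Y|^2-\ep^2 .
\]
The $\ep$ in the definition of $Q$ can be sent to zero with $D'$ and $Y$ fixed. Afterwards we let $D'$ shrink to $D$, and the lower bound follows.

\medskip\noindent\emph{Upper bound.} By scaling we may take for $D$ the unit disc. Put
\[
J(u):=\int_{\{u>0\}}u^{-1/3}|\nabla u|^{4/3},\qquad\text{so that}\qquad J(f^{4/3})=\Big(\frac43\Big)^{4/3}\int|\nabla f|^{4/3}.
\]
Call a continuous radial function $u$ \emph{admissible} if, for some $0<\varrho_0<\varrho_1<1$, it equals $1$ on $[0,\varrho_0]$, vanishes on $[\varrho_1,1]$, and is $C^1$ with $u'<0$ on $[\varrho_0,\varrho_1]$. We claim that
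\begin{equation}\label{eq:adm}
\inf_{u\text{ admissible}}\frac{J(u)}{\int_Du}\le\Big(\frac43\Big)^{4/3}\lambda_{4/3}(D).
\end{equation}
Indeed, by symmetrization and mollification, $\lambda_{4/3}(D)$ is approached by radial nonincreasing functions $f\in C_c^\infty(D)$. Add to $f^{4/3}$ a small multiple of $(\varrho_1-r)_+$, with $\varrho_1$ beyond the support of $f$. This increases $J$ only slightly, because $J$ is convex and $1$-homogeneous, hence subadditive. Truncating near the origin and normalizing, we obtain \eqref{eq:adm}.

Fix an admissible $u$. From now on constants may depend on $u$. On $[\varrho_0,\varrho_1]$ let $\beta:=(u/(2|u'|))^{1/3}$. Let $\Ga$ be the ladder of Example \ref{ex:ladder} with height parameter $h$ and
\[
N=\lceil h^{-2}\rceil,\qquad r_n\in[\varrho_0,\varrho_1]\ \text{ such that }\ u(r_n)=\frac nN,\qquad k_n=\lceil h^{-1/3}\beta(r_n)\rceil+1 .
\]
Since $0<h^{-1/3}\beta(r_n)\le C(nh)^{1/3}$ for $n\ge1$, the condition $2\le k_n\le2\sqrt n$ holds for small $h$. Moreover
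\[
d_n=\frac{1+o(1)}{N|u'(r_n)|}=O(h^2)\qquad\text{uniformly in }n .
\]
Hence $\Ga\subset\{r<1,\ |y|<h+Ch^2\}$. The $n$-th arch lies over an interval where $Nu\le n$, so
\begin{equation}\label{eq:area}
|\Ga|\ge2N\int_Du .
\end{equation}

We estimate $\int_\Ga\kappa^2r\,ds$ by means of \eqref{eq:cost}. The sums below are Riemann sums in the variable $u$, for integrands that are continuous for $u>0$ and bounded by $Cu^{-1/3}$. Put
\[
I:=\int_{\varrho_0}^{\varrho_1}\frac{|u'|}{\beta}\,r\,dr=\frac{2^{1/3}}{2\pi}J(u).
\]
The rungs contribute at most
\[
2h^{-2/3}\sum_n\frac{r_n+h}{\beta(r_n)}=\big(2I+o(1)\big)Nh^{-2/3}.
\]
For the arches we use $\tan\alpha_n\le k_n/(2n)$, the inequality $k_n^2\le(1+\ep)h^{-2/3}\beta(r_n)^2+C_\ep$, and the identity $\beta^2|u'|/u=1/(2\beta)$. The two families of arches together contribute at most
\[
2(1+\ep)\Big(\int_{\varrho_0}^{\varrho_1}\frac{\beta^2|u'|^2}{u}\,r\,dr+o(1)\Big)Nh^{-2/3}+C_\ep N\log N
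=(1+\ep)\big(I+o(1)\big)Nh^{-2/3}.
\]
The semicircle contributes $O(1/h)=o(N)$.

Since $\nu_r=0$ for $r<\varrho_0$, inequality \eqref{eq:rev} gives $\WW(\Ga)\le(1+\ep)\frac\pi2\int_\Ga\kappa^2r\,ds+C_\ep|\Ga|$. We divide by $|\Ga|$, use \eqref{eq:area}, and let $h\to0$ and then $\ep\to0$. This gives
\[
\limsup_{h\to0}\ h^{2/3}\,\frac{\WW(\Ga)}{|\Ga|}\le\frac{\frac\pi2\cdot3I}{2\int_Du}=\frac{3\cdot2^{1/3}}8\,\frac{J(u)}{\int_Du}.
\]
A dilation by the factor $(1+Ch)^{-1}$ brings the set generated by $\Ga$ inside $D\times(-h,h)$. It changes the quotient by a factor $1+o(1)$. By Proposition \ref{prop:smooth}, the same bound therefore holds for $h^{2/3}\La_{D\times(-h,h)}$. We conclude by \eqref{eq:adm}, because $\frac38\,2^{1/3}\big(\frac43\big)^{4/3}=3^{-1/3}$.
\end{proof}

\begin{remark}
In the construction the number of walls is constant along each singular curve. Its optimal value is proportional to $(u/|\nabla u|)^{1/3}$, which for a general section varies along the level curves of $u$. This is why our upper bound is limited to the disc. Whether equality holds in Theorem B for every convex $D$ is left open.
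\end{remark}

\appendix
\section{Appendix}

We state here the known results used above.

\begin{lemma}[Monotonicity, {\cite[Section 1]{Si}}]\label{lem:mono}
For every surface $\Si$, every $P\in\Si$ and every $r>0$,
\[
\pi\le C\Big(\frac{|\Si\cap B_r(P)|}{r^2}+\int_{\Si\cap B_r(P)}|H|^2\Big).
\]
\end{lemma}

\begin{lemma}[Calder\'on--Zygmund, {\cite[Chapters II--III]{St}}]\label{lem:cz}
Let $f$ be a bounded function with compact support in $\R^2$, and let $V=f*\frac{z}{2\pi|z|^2}$. Then $|\{|DV|>\lambda\}|\le C\|f\|_{L^1}/\lambda$ for every $\lambda>0$.
\end{lemma}

\begin{lemma}[First eigenfunction, see \cite{Li}]\label{lem:plap}
On a bounded domain $D\subset\R^2$ there is a positive function $f\in C^1(D)$ that solves $-\dv(|\nabla f|^{-2/3}\nabla f)=\lambda_{4/3}(D)f^{1/3}$ weakly.
\end{lemma}

\begin{thm}[Saddle towers, \cite{Ka,PeTr}]\label{thm:tower}
Let $v_1,v_2,v_3\in\R^2$ be pairwise non-parallel unit vectors, and let $n_1,n_2,n_3$ be positive even integers with $\sum n_iv_i=0$. There is a connected properly embedded minimal surface in $\R^2\times\R$, invariant under a translation of the last factor, whose quotient has finite total curvature and $n_1+n_2+n_3$ ends. For each $i$, exactly $n_i$ of the ends are graphs over translates of $\R_+v_i\times\R$ lying in distinct planes. The graph functions decay exponentially with all their derivatives.
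\end{thm}

\noindent This is Karcher's construction from the conjugate of a Jenkins--Serrin graph. It applies to every nondegenerate convex polygon with an even number of unit edges, collinear edges being allowed, except for parallelograms with a side of length one (and more than four edges); see \cite{PeTr,MRT}. Here the polygon is the triangle with sides $n_iv_i$, divided into unit edges. Parallel ends have distinct asymptotic planes by the maximum principle at infinity \cite{MeRo}.

\end{document}
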